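\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{rmk}{Remark}

\title[A short proof of the classification of wandering domains]{A short proof of the classification of multiply connected wandering domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

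\begin{document}

\begin{abstract}
Ferreira and Rempe showed that every wandering domain of a transcendental meromorphic function is of one of six types, according to the behaviour of hyperbolic distances, injectivity radii and connectivities along its orbit. Their proof passes to a geometric limit of groups of deck transformations and, in the essentially thin case, builds singular foliations from this limit. We give a short proof of the full classification that uses neither construction. Its main step is a remark from plane topology: the lift of a short loop, traversed repeatedly, has to cross the image of every circle about the origin.
\end{abstract}
\maketitle

\section{Introduction}

Let $f\colon\CC\to\Chat$ be a transcendental meromorphic function. Its \emph{Fatou set} is the largest open set on which all iterates $f^n$ are defined and form a normal family. Given a component $U$ of this set, write $U_n$ for the component that contains $f^n(U)$. We assume throughout that the $U_n$ are pairwise different, so that $U$ is a \emph{wandering domain}. For $z,w\in U$, put $z_n=f^n(z)$ and $w_n=f^n(w)$, and consider the hyperbolic distances
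\[ d_n(z,w)=d_{U_n}(z_n,w_n). \]
They do not increase with $n$, by the Schwarz--Pick theorem; we call their limit $d_\infty(z,w)$. Let $E$ be the set of pairs $(z,w)$ with $z_n=w_n$ for some $n$. A pair outside $E$ is of exactly one of three kinds:
\begin{itemize}
\item \emph{contracting}, if $d_\infty(z,w)=0$;
\item \emph{semi-contracting}, if $d_n(z,w)>d_\infty(z,w)>0$ for all $n$;
\item \emph{eventually isometric}, if $d_n(z,w)=d_\infty(z,w)$ for all large $n$.
\end{itemize}

Benini, Evdoridou, Fagella, Rippon and Stallard \cite{BEFRS} proved that, when all the $U_n$ are simply connected, all pairs outside $E$ are of the same kind. Ferreira \cite{Fer22,Fer24} found that different kinds can coexist in a multiply connected domain, and Ferreira and Rempe \cite{FR} then gave a complete classification. We recall the terms in which it is stated.

\begin{defi}
The domain $U$ is \emph{globally contracting}, or \emph{globally semi-contracting}, if every pair outside $E$ is of that kind. It is \emph{globally eventually isometric} if there is $N$ such that $d_n=d_N$ on $(U\times U)\setminus E$ for all $n\geq N$, and \emph{locally eventually isometric} if the same holds on $(K\times K)\setminus E$ for each compact $K\subset U$, with $N$ depending on $K$. It is \emph{bimodal} if precisely the first two kinds of pair occur, and \emph{trimodal} if all three do.
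\end{defi}

Let $\lambda_n(z)\in[0,1]$ be the \emph{hyperbolic distortion} of $f\colon U_n\to U_{n+1}$ at $z_n$, that is, the norm of the derivative in the hyperbolic metrics. Let $\delta_n(z)=\inj_{U_n}(z_n)\in(0,\infty]$ be the \emph{injectivity radius}, that is, half the length of a shortest non-contractible loop in $U_n$ through $z_n$ (or $\infty$ if there is no such loop).

\begin{defi}
The domain $U$ is \emph{infinitesimally semi-contracting} if, for every $z\in U$, the series
\begin{equation}\label{eq:series}
\sum_{n=0}^\infty\bigl(1-\lambda_n(z)\bigr)
\end{equation}
converges and has infinitely many non-zero terms. It is \emph{infinitesimally eventually isometric} if $\lambda_n\equiv1$ for all large $n$. It is \emph{essentially thin} if $\liminf\delta_n(z)=0$ for some $z\in U$, and \emph{essentially thick} otherwise.
\end{defi}

Finally, let $c(U_n)\in\{1,2,\dots,\infty\}$ be the number of components of $\Chat\setminus U_n$. If this is independent of $n$ for large $n$, its value is the \emph{eventual connectivity} of $U$. Our purpose is to give a short proof of the following result \cite[Theorem~1.5]{FR}.

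\begin{thm}[Ferreira--Rempe]\label{thm:main}
Every wandering domain $U$ of a transcendental meromorphic function is of one of the following types.
\begin{enumerate}[(1)]
\item\label{c1} Globally contracting. The eventual connectivity, if it exists, is $1$, $2$ or $\infty$.
\item\label{c2} Essentially thick and globally semi-contracting. The eventual connectivity, if it exists, is $1$, $2$ or $\infty$.
\item\label{c3} Essentially thin, infinitesimally semi-contracting and bimodal, with eventual connectivity $2$ or $\infty$, and with $\delta_n(z)\to0$ for every $z\in U$.
\item\label{c4} Essentially thick and globally eventually isometric. The eventual connectivity exists, and may be finite or infinite.
\item\label{c5} Essentially thick, and eventually isometric locally but not globally, with eventual connectivity $\infty$.
\item\label{c6} Essentially thin, infinitesimally eventually isometric and trimodal, with eventual connectivity $2$, and with $\delta_n(z)\to0$ for every $z\in U$.
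\end{enumerate}
\end{thm}

\subsection*{Ideas of the proof}
The hard case is that of an essentially thin domain for which \eqref{eq:series} converges. In \cite[Section~4]{FR}, it is treated by showing in turn that the lifts of the iterates to the disc converge, that the deck groups converge geometrically, that their limit is a one-parameter group, and that the orbits of this group induce singular foliations of the $U_n$. The behaviour of $d_n$ is then read off from the leaves.

We replace these steps by one observation, Lemma~\ref{lem:crossing}. Lift $f^n$ to a self-map $g$ of the disc fixing $0$. Since $g$ is open, a path from $0$ towards the unit circle meets the image under $g$ of every circle about $0$. If the path is the lift of a shortest non-contractible loop through $z_n$, traversed repeatedly, we find that $d_\infty(z,\cdot)$, lifted to the disc, vanishes somewhere on every such circle. There are uncountably many circles, and $E$ accounts for only countably many zeros, so contracting pairs exist. If instead the path is the lift of a long minimising geodesic, we find a pair with $d_\infty>0$.

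The remaining steps use the Schwarz lemma and textbook facts about Fuchsian groups. For the statements on connectivity we also quote Bolsch's version of the Riemann--Hurwitz formula \cite{Bol99}, which is an input to \cite{FR} as well. No result of \cite{BEFRS,Fer22,Fer24,FR} is assumed. The longer argument of \cite{FR} does give additional information, namely the foliations and absorbing annuli of \cite[Theorems~1.8 and~1.9]{FR}. We neither use nor reprove those separate results.

\subsection*{Relation to earlier work}
Several of the supporting arguments are known, and are included to make the proof complete. The use of \eqref{eq:schwarz} below, and Proposition~\ref{prop:contracting}, come from \cite[Section~2]{BEFRS}. Lifts and the function $d_\infty(z,\cdot)$ are studied in \cite[Section~3]{Fer24}; our way of finding a pair with $d_\infty>0$ is a variant of an argument given there with Landau's theorem. Lemma~\ref{lem:inj} and the first part of Proposition~\ref{prop:coverthick} follow arguments in \cite{FR}, with the limit objects removed. The alternative ``discrete or abelian'' for a sequence of coverings goes back to Sullivan \cite{Sul85}, and we obtain it by Zassenhaus's classical commutator argument. The computation at the end of Proposition~\ref{prop:coverthin} is the annulus model of \cite[Section~2]{Fer22}. Short geodesics also appear, through their collars, in an unpublished approach of Shishikura described in \cite[Section~1]{FR}. What appears to be new here is the crossing and counting argument for contracting pairs, which makes the limit constructions unnecessary.

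\subsection*{Structure of the paper}
Section~\ref{sec:prelim} lists the classical facts that we need. Section~\ref{sec:pairs} decides when contracting pairs exist, and Section~\ref{sec:cover} treats sequences of covering maps. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}, where we also note that the proof applies to non-autonomous systems.

\subsection*{Basic notation}
We write $\DD$ for the unit disc, $D_r=\{|\zeta|<r\}$ and $C_r=\partial D_r$. Hyperbolic metrics have curvature $-1$, so that $d_\DD(0,\zeta)=2\artanh|\zeta|$. Covering maps are unbranched.

\section{Preliminaries}\label{sec:prelim}

Background for this section can be found in \cite{BM07} and \cite{Bea83}.

\subsection*{Hyperbolic geometry}
Let $\pi\colon\DD\to X$ be a universal covering of a hyperbolic surface. Its deck group $\Gamma$ is discrete, torsion-free and acts freely on $\DD$, and
\begin{equation}\label{eq:quotient}
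\begin{split}
d_X(\pi(\zeta),\pi(\omega))&=\min_{\gamma\in\Gamma}d_\DD(\zeta,\gamma(\omega)),\\
2\inj_X(\pi(\zeta))&=\min_{\gamma\in\Gamma\setminus\{\id\}}d_\DD(\zeta,\gamma(\zeta)),
\end{split}
\end{equation}
where $\min\emptyset=\infty$. By the triangle inequality, it follows that
\begin{equation}\label{eq:isometric}
d_X(\pi(0),\pi(\zeta))=d_\DD(0,\zeta)\quad\text{whenever }d_\DD(0,\zeta)\leq\inj_X(\pi(0)).
\end{equation}

The Schwarz--Pick theorem says that a holomorphic map between hyperbolic surfaces has distortion identically $1$ if it is a covering map, and distortion less than $1$ everywhere if it is not. In the latter case, integration along a shortest path shows that it strictly decreases the distance between any two distinct points.

If $g\colon\DD\to\DD$ is holomorphic, with $g(0)=0$ and $|g'(0)|=\lambda$, then
\begin{equation}\label{eq:schwarz}
|\zeta|\,\frac{\lambda-|\zeta|}{1-\lambda|\zeta|}\leq|g(\zeta)|\leq|\zeta|\,\frac{\lambda+|\zeta|}{1+\lambda|\zeta|}\leq|\zeta|\qquad(\zeta\in\DD).
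\end{equation}
This is trivial for a rotation, and otherwise follows by applying the Schwarz--Pick theorem to $g(\zeta)/\zeta$.

\subsection*{Automorphisms of the disc}
We use three elementary facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Commuting automorphisms of $\DD$, other than the identity, have the same fixed points in $\overline\DD$. Hence an abelian group of automorphisms that acts freely on $\DD$ is conformally conjugate to a group of real translations of a horizontal strip or half-plane.
\item\label{F2} In a discrete group of automorphisms, the stabiliser of a point of $\partial\DD$ is cyclic.
\item\label{F3} If the automorphisms $\gamma_n$ have no fixed points in $\DD$ and $\gamma_n(0)\to0$, then they are represented by matrices in $\mathrm{SU}(1,1)$ that tend to the identity matrix $I$. In particular, $\gamma_n\to\id$ locally uniformly.
\end{enumerate}
To see \ref{F3}, write $\gamma_n(\zeta)=(a_n\zeta+b_n)/(\bar b_n\zeta+\bar a_n)$ with $|a_n|^2-|b_n|^2=1$. As $\gamma_n$ is not elliptic, we can choose the sign so that $\re a_n\geq1$. Now $|b_n/a_n|\to0$ gives $|a_n|\to1$, whence $a_n\to1$ and $b_n\to0$.

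\subsection*{Lifts}
Given a base point $z\in U$, choose universal coverings $\pi_n\colon\DD\to U_n$ with $\pi_n(0)=z_n$, and let $\Gamma_n$ be their deck groups. For $n\leq m$, let $g_{n,m}\colon\DD\to\DD$ be the non-constant holomorphic map determined by
\[ \pi_m\circ g_{n,m}=f^{m-n}\circ\pi_n,\qquad g_{n,m}(0)=0. \]
Then $g_{n,m}=g_{k,m}\circ g_{n,k}$ for $n\leq k\leq m$, and $|g_{n,m}'(0)|=\prod_{k=n}^{m-1}\lambda_k(z)$. In what follows, the base point is always the point called $z$.

\section{Contracting pairs and essential thinness}\label{sec:pairs}

\begin{prop}[Divergent series]\label{prop:contracting}
If \eqref{eq:series} diverges for some $z\in U$, then $U$ is globally contracting.
\end{prop}
\begin{proof}
Let $w=\pi_0(\omega)\in U$ and $r_n=|g_{0,n}(\omega)|\leq r_0$. By \eqref{eq:schwarz},
\[ r_{n+1}\leq r_n\Bigl(1-\frac{(1-r_n)(1-\lambda_n(z))}{1+\lambda_n(z)r_n}\Bigr)
\leq r_n\Bigl(1-\frac{1-r_0}{2}\bigl(1-\lambda_n(z)\bigr)\Bigr). \]
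So $r_n\to0$, and $d_n(z,w)\leq d_\DD(0,r_n)\to0$. The triangle inequality gives $d_\infty\equiv0$.
\end{proof}

For the rest of this section, \emph{assume that \eqref{eq:series} converges for every $z\in U$}. For each base point $z$ there is then $N$ with $\prod_{k\geq N}\lambda_k(z)\geq4/5$, and \eqref{eq:schwarz} yields
\begin{equation}\label{eq:key}
\tfrac12|\zeta|\leq|g_{n,m}(\zeta)|\leq|\zeta|\qquad\text{for }|\zeta|\leq\tfrac12\text{ and }N\leq n\leq m.
\end{equation}

\begin{prop}[Thick domains]\label{prop:thick}
If $U$ is essentially thick, then it has no contracting pair.
\end{prop}
\begin{proof}
Suppose that $d_\infty(z,w)=0$, and put $\delta=\inf_n\delta_n(z)>0$. For some $n\geq N$, there is $\omega\in\pi_n^{-1}(w_n)$ with $|\omega|\leq1/2$ and $d_\DD(0,\omega)\leq\delta$. By \eqref{eq:isometric} and \eqref{eq:key},
\[ d_m(z,w)=d_\DD(0,g_{n,m}(\omega))\geq d_\DD(0,\omega/2)\qquad\text{for all }m\geq n. \]
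Hence $\omega=0$, and $(z,w)\in E$.
\end{proof}

\begin{lemma}[Injectivity radii]\label{lem:inj}
For each $z\in U$, the sequence $\delta_n(z)$ either tends to $\infty$, or is eventually finite and non-increasing. If $U$ is essentially thin, then $\delta_n(w)\to0$ for every $w\in U$.
\end{lemma}
\begin{proof}
Suppose that $\liminf\delta_n(z)<R<\infty$. Choose $n$ such that $\delta_n(z)<R$ and $\lambda_k(z)>\tanh R$ for all $k\geq n$. Take $\zeta\in\pi_n^{-1}(z_n)$ with $d_\DD(0,\zeta)=2\delta_n(z)$. Then $0<|\zeta|<\lambda_n(z)$, so $0<|g_{n,n+1}(\zeta)|\leq|\zeta|$ by \eqref{eq:schwarz}. Since $g_{n,n+1}(\zeta)$ lies over $z_{n+1}$, we have $\delta_{n+1}(z)\leq\delta_n(z)$. The first claim follows by induction.

If $U$ is essentially thin, we therefore have $\delta_n(z)\to0$ for some $z$. By \eqref{eq:quotient} and \ref{F3}, there are $\gamma_n\in\Gamma_n\setminus\{\id\}$, defined for large $n$, with $\gamma_n\to\id$. If $w=\pi_0(\omega)$, then the points $\omega_n=g_{0,n}(\omega)$ satisfy $|\omega_n|\leq|\omega|$, so $2\delta_n(w)\leq d_\DD(\omega_n,\gamma_n(\omega_n))\to0$.
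\end{proof}

We come to the main step, which concerns a single map.

\begin{lemma}[Crossing lemma]\label{lem:crossing}
Let $\pi\colon\DD\to X$ be a universal covering of a non-compact hyperbolic surface, and let $p=\pi(0)$. Let $g\colon\DD\to\DD$ be holomorphic and non-constant, with $g(0)=0$. Then every circle $C_r$, $0<r<1$, contains points $\zeta$ and $\zeta'$ such that
\begin{enumerate}[(a)]
\item\label{near} $d_X\bigl(p,\pi(g(\zeta))\bigr)\leq\inj_X(p)$;
\item\label{far} $d_X\bigl(p,\pi(g(\zeta'))\bigr)=d_\DD(0,g(\zeta'))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $g(D_r)$ is open, contains $0$ and is contained in $D_r$, and its boundary lies in $g(C_r)$. So every path from $0$ to $C_r$ meets $g(C_r)$. We apply this to two paths.

For \ref{near}, we may assume that $\inj_X(p)<\infty$. Take a deck transformation $\gamma$ with $d_\DD(0,\gamma(0))=2\inj_X(p)$, and join the points $0,\gamma(0),\gamma^2(0),\dots$ in order by geodesic segments. These vertices are distinct points of the closed discrete set $\pi^{-1}(p)$, so the path reaches $C_r$. Every point of the path is within distance $\inj_X(p)$ of a vertex, which proves \ref{near}.

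For \ref{far}, note that $X$ is unbounded, being complete and non-compact. So there is $q\in X$ with $d_X(p,q)=d_\DD(0,r)$. A shortest path from $p$ to $q$ lifts to a radius from $0$ to $C_r$, and every point $\xi$ of this radius satisfies $d_X(p,\pi(\xi))=d_\DD(0,\xi)$.
\end{proof}

\begin{prop}[Thin domains]\label{prop:thin}
If $U$ is essentially thin, then it has both a contracting pair and a pair with $d_\infty>0$.
\end{prop}
\begin{proof}
Fix $z\in U$. The functions
\[ \varphi_n(\zeta)=d_n(z,\pi_0(\zeta))=d_{U_n}\bigl(z_n,\pi_n(g_{0,n}(\zeta))\bigr) \]
are $1$-Lipschitz with respect to $d_\DD$, and decrease to $\varphi(\zeta)=d_\infty(z,\pi_0(\zeta))$. So $\varphi$ is continuous, and the convergence is uniform on each $C_r$.

By Lemma~\ref{lem:crossing}\ref{near} and Lemma~\ref{lem:inj},
\[ \min_{C_r}\varphi\leq\min_{C_r}\varphi_n\leq\delta_n(z)\to0. \]
Thus $\varphi$ has a zero on every circle $C_r$. On the other hand, the set of $\zeta$ with $(z,\pi_0(\zeta))\in E$ is countable, since it is the union of the discrete sets $(f^n\circ\pi_0)^{-1}(z_n)$. So some zero $\zeta$ of $\varphi$ lies outside this set, and $(z,\pi_0(\zeta))$ is a contracting pair.

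Next, choose $r\leq1/2$ such that $\varepsilon=\min_{C_r}|g_{0,N}|$ is positive. By \eqref{eq:key}, we have $|g_{0,n}|\geq\varepsilon/2$ on $C_r$ for all $n\geq N$. Lemma~\ref{lem:crossing}\ref{far} gives $\max_{C_r}\varphi_n\geq d_\DD(0,\varepsilon/2)$ for these $n$, and hence $\max_{C_r}\varphi>0$.
\end{proof}

\section{Sequences of covering maps}\label{sec:cover}

In this section, \emph{assume that there is $N$ such that $f\colon U_n\to U_{n+1}$ is a covering map for all $n\geq N$}. Then \eqref{eq:series} is a finite sum, so Lemma~\ref{lem:inj} applies. We may take $\pi_n=f^{n-N}\circ\pi_N$ for $n\geq N$, so that $\Gamma_N\subset\Gamma_{N+1}\subset\cdots$. The union $\Gamma$ of these groups is countable and acts freely on $\DD$. If $v,w\in U$, with $v_N=\pi_N(\zeta)$ and $w_N=\pi_N(\omega)$, then
\begin{equation}\label{eq:min}
d_n(v,w)=\min_{\gamma\in\Gamma_n}d_\DD(\zeta,\gamma(\omega))\qquad(n\geq N).
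\end{equation}

\begin{prop}[Thick coverings]\label{prop:coverthick}
If $U$ is essentially thick, then it is locally eventually isometric. If in addition $c(U_n)\leq2$ for all large $n$, then $f\colon U_n\to U_{n+1}$ is a conformal isomorphism for all large $n$.
\end{prop}
\begin{proof}
Distinct elements of $\Gamma$ send $0$ to points at distance at least $2\inf_n\delta_n(z)>0$ from each other. So, for each $R$, the set
\[ \Gamma(R)=\{\gamma\in\Gamma\colon d_\DD(0,\gamma(0))\leq R\} \]
is finite, and hence lies in $\Gamma_n$ for large $n$. If $v$ and $w$ are within hyperbolic distance $R$ of $z$, we can take $\zeta$ and $\omega$ within distance $R$ of $0$. The minimum in \eqref{eq:min} is then at most $2R$, so it is attained in $\Gamma(4R)$. Thus $d_n(v,w)$ is independent of $n$ as soon as $\Gamma(4R)\subset\Gamma_n$. This proves the first claim.

If $c(U_n)\leq2$ for large $n$, then the groups $\Gamma_n$ are cyclic for these $n$, so $\Gamma$ is abelian. It is also discrete, and hence cyclic by \ref{F1}. So $\Gamma_n=\Gamma$ as soon as $\Gamma_n$ contains a generator, and from then on $f\colon U_n\to U_{n+1}$ has degree one.
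\end{proof}

\begin{prop}[Thin coverings]\label{prop:coverthin}
If $U$ is essentially thin, then it has eventual connectivity $2$ and is trimodal.
\end{prop}
\begin{proof}
We first show that $\Gamma$ is abelian. The matrices in $\mathrm{SU}(1,1)$ that represent elements of $\Gamma_n$ form a discrete group. Let $A_n\neq I$ be an element of this group that is closest to $I$ in the operator norm. By Lemma~\ref{lem:inj} and \ref{F3}, $A_n\to I$. In particular, for large $n$, the automorphism $\alpha_n$ represented by $A_n$ is not the identity.

Let $H$ represent an element $\eta\in\Gamma$, and put $B_n=HA_nH^{-1}$, so that $B_n\to I$. Since $A_nB_n-B_nA_n=(A_n-I)(B_n-I)-(B_n-I)(A_n-I)$, we have
\[ \|A_nB_nA_n^{-1}B_n^{-1}-I\|\leq2\,\|A_n-I\|\,\|B_n-I\|\,\|A_n^{-1}B_n^{-1}\|<\|A_n-I\| \]
for large $n$. Once $\eta\in\Gamma_n$ as well, the choice of $A_n$ forces $A_n$ and $B_n$ to commute. By \ref{F1}, $\eta$ then permutes the one or two fixed points of $\alpha_n$ on $\partial\DD$. It cannot exchange two points, as it would then have order two. So any two elements of $\Gamma$ belong, for large $n$, to the stabiliser in $\Gamma_n$ of a fixed point of $\alpha_n$. They commute by \ref{F2}.

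Using \ref{F1}, we now replace $\DD$ by a horizontal strip or half-plane $S$, and regard $\Gamma$ as a subgroup of $\RR$ acting by translation. This subgroup is dense, because $\alpha_n\to\id$. For large $n$, the group $\Gamma_n$ is discrete and non-trivial, hence infinite cyclic. So $U_n\cong S/\Gamma_n$ is doubly connected.

Let $\zeta,\omega\in S$ lie over $z_N$ and $w_N$. The hyperbolic density of $S$ depends only on the imaginary part, so $\omega^*=\re\zeta+i\im\omega$ is the unique point of the line $\omega+\RR$ closest to $\zeta$. By \eqref{eq:min} and the density of $\Gamma$,
\[ d_\infty(z,w)=d_S(\zeta,\omega^*), \]
and $d_n(z,w)$ attains this value if and only if $\re(\zeta-\omega)\in\Gamma$. As $f^N$ is open, every $\omega$ near $\zeta$ arises from some $w\in U$. As $\Gamma$ is countable, there are arbitrarily small $t>0$ outside $\Gamma$. The choices
\[ \omega=\zeta+t,\qquad\omega=\zeta+t+it,\qquad\omega=\zeta+it \]
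give a contracting, a semi-contracting and an eventually isometric pair, respectively.
\end{proof}

\section{Connectivity and the proof of Theorem~\ref{thm:main}}\label{sec:proof}

So far, we have not used that $f$ is defined on the whole plane. This enters only through the following theorem \cite[Theorems~1 and~3]{Bol99}, which involves no dynamics. It is also quoted in this form in \cite[Section~2]{Fer22}.

\begin{thm}[Bolsch]\label{thm:bolsch}
Let $f$ be a transcendental meromorphic function, let $V\subset\CC$ be a domain, and let $W$ be a component of $f^{-1}(V)$. Then one of the following holds.
\begin{enumerate}[(i)]
\item\label{finite} The map $f\colon W\to V$ takes every value exactly $k$ times, where $1\leq k<\infty$, and $c(W)-2=k(c(V)-2)+\nu$. Here $\nu\geq0$ counts the critical points in $W$, and multiplicities are taken into account.
\item The map $f\colon W\to V$ takes every value, with at most two exceptions, infinitely often. If $c(V)\geq3$, then $c(W)=\infty$.
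\end{enumerate}
\end{thm}

The next lemma combines an observation of Zheng (see \cite[Lemma~6.2]{FR}) with \cite[Theorem~1.1(i)]{Fer22}.

\begin{lemma}[Connectivities]\label{lem:conn}
At least one of the following holds:
\begin{enumerate}[(a)]
\item\label{inf} $c(U_n)=\infty$ for all $n$;
\item\label{two} $c(U_n)\leq2$ for all large $n$;
\item\label{iso} $f\colon U_n\to U_{n+1}$ is a conformal isomorphism for all large $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Fatou set is completely invariant, so $U_n$ is a component of $f^{-1}(U_{n+1})$. Put $e_n=\max\{c(U_n)-2,0\}$. If $e_n<\infty$ and $e_{n+1}>0$, then case~\ref{finite} of Theorem~\ref{thm:bolsch} applies, with some degree $k_n$, and $e_n\geq k_ne_{n+1}$. Hence $(e_n)$ is a non-increasing sequence in $\{0,1,\dots,\infty\}$, and so it is eventually constant. If its final value is $\infty$ or $0$, we have \ref{inf} or \ref{two}. Otherwise $k_n=1$ for large $n$, which is \ref{iso}.
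\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the dynamics, postponing the statements about connectivity in \ref{c1}--\ref{c5}. If \eqref{eq:series} diverges at some point, Proposition~\ref{prop:contracting} gives \ref{c1}. So assume that it converges everywhere. Then, by Lemma~\ref{lem:inj}, essential thinness implies that $\delta_n(z)\to0$ for all $z\in U$.

Suppose that $f\colon U_n\to U_{n+1}$ fails to be a covering map for infinitely many $n$. For these $n$, the Schwarz--Pick theorem gives $\lambda_n<1$ on $U$, and $d_{n+1}<d_n$ outside $E$. So $U$ is infinitesimally semi-contracting, and has no eventually isometric pair. If $U$ is essentially thick, we obtain \ref{c2} from Proposition~\ref{prop:thick}. If it is essentially thin, we obtain \ref{c3} from Proposition~\ref{prop:thin}.

Otherwise $U$ is infinitesimally eventually isometric, and Section~\ref{sec:cover} applies. If $U$ is essentially thick, we obtain \ref{c4} or \ref{c5} from Proposition~\ref{prop:coverthick}. If it is essentially thin, we obtain \ref{c6}, including the connectivity, from Proposition~\ref{prop:coverthin}.

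It remains to consider connectivity in \ref{c1}--\ref{c5}. If alternative~\ref{iso} of Lemma~\ref{lem:conn} holds, then $d_n$, $\delta_n$ and $c(U_n)$ are independent of $n$ for large $n$, so \ref{c4} holds in full. If not, then \ref{inf} or \ref{two} holds, which is all that is claimed in \ref{c1} and \ref{c2}. In \ref{c3}, the fact that $\delta_n(z)\to0$ excludes $c(U_n)=1$ for large $n$, so the eventual connectivity is $\infty$ or $2$. In \ref{c4} and \ref{c5}, alternative~\ref{two} would imply \ref{iso} by Proposition~\ref{prop:coverthick}, so the eventual connectivity is $\infty$.
\end{proof}

\begin{rmk}[Non-autonomous systems]
Replace $f$ by any sequence of non-constant holomorphic maps $f_n\colon U_n\to U_{n+1}$ between hyperbolic Riemann surfaces. The same proof gives Theorem~\ref{thm:main} without the statements about connectivity in \ref{c1}--\ref{c5}. Compact surfaces may be allowed. Indeed, non-compactness served only to find the point $q$ in Lemma~\ref{lem:crossing}\ref{far}, which was applied with $r\leq1/2$. Such a point also exists on a compact hyperbolic surface, whose area is at least $4\pi$, while that of $D_{1/2}$ is $4\pi/3$.

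This recovers \cite[Theorem~6.1]{FR}, including its further assertions on injectivity radii. In \ref{c2} and \ref{c3} these are given by Lemma~\ref{lem:inj}, where the alternative that occurs is the same for all $z$, because $\delta_n(w)\leq\delta_n(z)+d_0(z,w)$. In \ref{c4} and \ref{c5} the sequence $\delta_n(z)$ is eventually constant, by \eqref{eq:quotient} and the finiteness of the sets $\Gamma(R)$.
\end{rmk}

\end{document}
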